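\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\I}{\mathbb{I}}

\title[A short proof of symmetrization for L\'evy processes]
{A short proof of the symmetrization inequality for L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ba\~nuelos and M\'endez-Hern\'andez proved that the finite dimensional
distributions of a L\'evy process are dominated by those of its
symmetrization. We give a short proof, valid for every L\'evy measure.
Cutting the L\'evy density at height $n$ splits the law of the process
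into a factor that is handled by the Riesz inequality for three functions
and a factor that can be thrown away. The Brascamp--Lieb--Luttinger
inequality is not used, and neither is any result on continuity or
convergence of rearrangements.
\end{abstract}

\maketitle

\section{Introduction}

For a Borel set $D\subset\R^d$ of Lebesgue measure $|D|$, let $D^*$ be the
open ball of measure $|D|$ with center $0$. Thus $D^*=\emptyset$ if $|D|=0$
and $D^*=\R^d$ if $|D|=\infty$. Among all open sets of a given volume and all
starting points, Brownian motion has its best chance of staying inside up to
time $t$ when the set is a ball and the motion starts at its center. This
generalized isoperimetric inequality, which implies the Faber--Krahn
inequality, can be deduced from the multiple integral inequality of Brascamp,
Lieb and Luttinger \cite{BLL}. The same is true for rotationally invariant
stable processes, see \cite{BLM}. Ba\~nuelos and M\'endez-Hern\'andez
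\cite{BM} found that the process need not have any symmetry, provided that it
is rearranged along with the set. Our aim is to give a simpler proof of their
result.

We first fix notation. Let $X_t$ be a L\'evy process in $\R^d$, with law
$P^z$ when started at $z$. Its characteristics $(b,\A,\nu)$ are determined by
$E^0[e^{i\xi\cdot X_t}]=e^{-t\Psi(\xi)}$ and the L\'evy--Khintchine formula
\begin{equation}\label{LK}
\Psi(\xi)=-i\,b\cdot\xi+\frac12\langle\A\xi,\xi\rangle
+\int_{\R^d}\bigl[1-e^{i\xi\cdot y}+i\,\xi\cdot y\,\I_{\{|y|<1\}}\bigr]\,d\nu(y).
\end{equation}
The triples that occur are exactly those in which $b\in\R^d$, the matrix $\A$
is symmetric and nonnegative definite, and $\nu$ is a L\'evy measure, meaning
that $\nu(\{0\})=0$ and $\int\min(1,|y|^2)\,d\nu<\infty$; see \cite{Sato}.

Functions will be Borel, with values in $[0,\infty]$. We call a function
\emph{symmetric decreasing} if it is a nonincreasing function of $|x|$. The
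layer cake formula for $f$ and the definition of its symmetric decreasing
rearrangement $f^*$ are
\begin{equation}\label{cake}
f=\int_0^\infty\I_{\{f>s\}}\,ds,\qquad f^*=\int_0^\infty\I_{\{f>s\}^*}\,ds .
\end{equation}
In particular $\int f^*=\int f$. Let $\phi$ be the density of the absolutely
continuous part of $\nu$, and put $\A^*=(\det\A)^{1/d}I_d$. Then
$\phi^*(y)\,dy$ is a L\'evy measure (Proposition \ref{facts}(iii)). The
\emph{symmetrization} of $X_t$ is the L\'evy process $X^*_t$ with
characteristics $(0,\A^*,\phi^*(y)\,dy)$, whose exponent is
\begin{equation}\label{LKstar}
\Psi^*(\xi)=\frac12\langle\A^*\xi,\xi\rangle
+\int_{\R^d}\bigl[1-\cos(\xi\cdot y)\bigr]\,\phi^*(y)\,dy .
\end{equation}
This definition goes back to Watanabe \cite{Wat}, and is the one used in
\cite{BM} and \cite{DSS}.

We shall prove the following two statements.

\begin{theorem}\label{main1}
Let $X_t$ be any L\'evy process in $\R^d$. Let $f_1,\dots,f_m$ be nonnegative
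and lower semicontinuous, and let $D_1,\dots,D_m$ be open sets. For every
$z\in\R^d$ and all $0\le t_1\le\dots\le t_m$,
\[
E^z\Bigl[\,\prod_{i=1}^m f_i(X_{t_i})\,\I_{D_i}(X_{t_i})\Bigr]
\le E^0\Bigl[\,\prod_{i=1}^m f_i^*(X^*_{t_i})\,\I_{D_i^*}(X^*_{t_i})\Bigr].
\]
\end{theorem}

\begin{theorem}\label{main2}
Let $X_t$ be a L\'evy process in $\R^d$ such that $X^*_t$ has an absolutely
continuous law for each $t>0$. Let $f_1,\dots,f_m$ be nonnegative Borel
functions. For every $z\in\R^d$ and all $0<t_1\le\dots\le t_m$,
\[
E^z\Bigl[\,\prod_{i=1}^m f_i(X_{t_i})\Bigr]
\le E^0\Bigl[\,\prod_{i=1}^m f_i^*(X^*_{t_i})\Bigr].
\]
\end{theorem}

These contain Theorems 1.1 and 1.2 of \cite{BM}, which we quote from the 2009
preprint. There $\nu$ is absolutely continuous; in the first theorem the
$f_i$ are continuous and the $D_i$ are connected and of finite measure; and
in the second the law of $X_t$ is absolutely continuous as well. Under that
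last hypothesis Lebesgue measurable $f_i$ may be replaced by Borel versions,
so they are covered too.

\begin{remark}
Theorem 1.2 of \cite{BM} is printed with $t_1\ge0$, but it fails for $m=1$,
$t_1=0$ and $f_1=\I_{\{z\}}$. A time $t_i=0$ only contributes the constant
factor $f_i(z)$ on the left and $f_i^*(0)=\operatorname{ess\,sup}f_i$ on the
right. Such times can therefore be admitted in Theorem \ref{main2} whenever
$f_i(z)\le\operatorname{ess\,sup}f_i$, and in particular for almost every $z$.
\end{remark}

The one rearrangement inequality that we quote is that of Riesz
\cite[Theorem 3.7]{LL}. It is the special case of \cite{BLL} with three
functions and two variables of integration.

\begin{theorem}[Riesz]\label{riesz}
Write $\star$ for convolution. If $f,g,h$ are nonnegative integrable
functions on $\R^d$, then
\[
\int_{\R^d} f\,(g\star h)\le\int_{\R^d} f^*\,(g^*\star h^*).
\]
\end{theorem}

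In \cite{BM}, the jumps of size at most $1/n$ are removed, $\A$ is replaced
by $\A+\epsilon_nI_d$, and the inequality of \cite{BLL} is applied after
conditioning on the numbers of jumps. Limits are then taken on both sides,
and further approximations lead from bounded continuous functions to
unbounded ones, to indicators and to measurable functions. These steps rest
on propositions about continuity and convergence of rearrangements.

The work closest to ours is that of Drewitz, Sousi and Sun \cite{DSS} on a
companion inequality for complements of sets, and we take two ideas from it.
The first is to carry a domination relation from one time step to the next
by means of the Riesz inequality alone \cite[\S2]{DSS}. The second is that an
independent summand of the process may be discarded \cite[\S1.2]{DSS}, which
is how they treat the singular part of $\nu$. Their passage from random walks
to L\'evy processes still goes through the approximation of \cite{BM}, and
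Wang and Madiman \cite{WM} follow the same method. The relation used below
is the classical comparison of mass concentrations, for which see
\cite{ALT}, and \cite{FPV} for symmetric nonlocal operators. No novelty is
claimed for its properties in Proposition \ref{rules}.

The simplification comes from three choices. First, we cut the L\'evy density
in height, $\phi_n=\min(\phi,n)$, much as singular kernels are replaced by
bounded ones in proofs of nonlocal P\'olya--Szeg\H{o} inequalities (see for
instance \cite[\S4]{CCM}). Then $\phi_n^*\uparrow\phi^*$ by the very
definition \eqref{cake}. Second, the jumps that are cut off are discarded
together with the drift and the compensator. So the process $X_t$ is never
approximated, and a degenerate $\A$ needs no regularization. Third, we work
with sets rather than functions. The single weak limit that remains is then
the portmanteau inequality for a closed set, and both theorems follow from
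one statement about compact sets.

In \S2 we treat compound Poisson and Gaussian laws, and in \S3 we prove
Theorems \ref{main1} and \ref{main2}. The exit time inequality is recovered
in \S4. Three elementary facts about symmetrization are proved in \S5.

\section{Symmetrization of compound Poisson and Gaussian laws}

For nonnegative integrable $u$ and $v$, write $u\prec v$ if $v$ is symmetric
decreasing and
\[
\int_E u\le\int_{E^*}v\qquad\text{for every Borel set $E$ with $|E|<\infty$.}
\]
This relation is clearly preserved by linear combinations with nonnegative
coefficients, including series that converge in $L^1$. For a finite measure
$\rho$ we set $(\rho\star u)(x)=\int u(x-y)\,d\rho(y)$.

\begin{proposition}\label{rules}
If $u\prec v$, then
\begin{enumerate}
\item[(a)] $\I_F\,u\prec\I_{F^*}\,v$ for every Borel set $F$;
\item[(b)] $\rho\star u\prec v$ for every probability measure $\rho$;
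\item[(c)] $k\star u\prec k^*\star v$ for every integrable $k\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) holds because $(E\cap F)^*\subset E^*\cap F^*$. For (b), integrate
the inequality $\int_{E-y}u\le\int_{E^*}v$ against $d\rho(y)$.

For (c), Proposition \ref{facts}(i) and $u\prec v$ give
$\int_Bu^*\le\int_Bv$ for every centered ball $B$. By the layer cake formula,
$\int wu^*\le\int wv$ for every integrable symmetric decreasing $w$. By
Proposition \ref{facts}(ii), both $k^*\star v$ and $w=\I_{E^*}\star k^*$ are
symmetric decreasing. Theorem \ref{riesz} and the evenness of $k^*$ now yield
\[
\int_E k\star u\le\int_{E^*}k^*\star u^*=\int wu^*\le\int wv
=\int_{E^*}k^*\star v.\qedhere
\]
\end{proof}

The compound Poisson law with integrable L\'evy density $k\ge0$ is
\[
\pi_k=e^{-\int k}\Bigl(\delta_0+k+\frac{k\star k}{2!}
+\frac{k\star k\star k}{3!}+\cdots\Bigr).
\]
Its characteristic function is $\exp\bigl(-\int[1-e^{i\xi\cdot y}]k(y)\,dy\bigr)$.
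Since $\int k^*=\int k$, repeated use of (c) in each term shows that
\begin{equation}\label{poisson}
u\prec v\quad\Longrightarrow\quad\pi_k\star u\prec\pi_{k^*}\star v.
\end{equation}

The centered Gaussian law $\gamma_\A$ with covariance $\A$ satisfies
\begin{equation}\label{gauss}
u\prec v\quad\Longrightarrow\quad\gamma_\A\star u\prec\gamma_{\A^*}\star v.
\end{equation}
Indeed, if $\det\A=0$, then $\gamma_{\A^*}=\delta_0$ and this is (b).
Otherwise the two densities are related by $g_\A=g_{\A^*}\circ T$, where
$T=(\det\A)^{1/(2d)}\A^{-1/2}$ has determinant one. The sets
$\{g_{\A^*}>s\}$ are centered open balls, so $(g_\A)^*=g_{\A^*}$ and (c)
applies.

\section{Symmetrization of L\'evy processes: Proof of Theorems \ref{main1} and \ref{main2}}

Let $\phi_n=\min(\phi,n)$. This function is integrable, being bounded on the
unit ball and at most $\phi$ outside it. By \eqref{cake},
\begin{equation}\label{up}
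\phi_n^*=\int_0^n\I_{\{\phi>s\}^*}\,ds\ \uparrow\ \phi^*
\qquad\text{as }n\to\infty .
\end{equation}
Let $Y^n_t$ be the L\'evy process with characteristics
$(0,\A^*,\phi_n^*(y)\,dy)$. Denote by $\mu_t$ and $\sigma^n_t$ the laws of
$X_t$ and $Y^n_t$ started at $0$. By \eqref{LK},
\[
\mu_t=\rho^n_t\star\gamma_{t\A}\star\pi_{t\phi_n},\qquad
\sigma^n_t=\gamma_{t\A^*}\star\pi_{t\phi_n^*},
\]
where $\rho^n_t$ is the law at time $t$ of the L\'evy process with
characteristics
\[
\Bigl(b-\int_{|y|<1}y\,\phi_n(y)\,dy,\ \ 0,\ \ \nu-\phi_n(y)\,dy\Bigr).
\]
All that matters about $\rho^n_t$ is that it is a probability measure. From
\eqref{poisson}, \eqref{gauss} and Proposition \ref{rules}(b) we get, for
every $n$ and every $t\ge0$,
\begin{equation}\label{step}
u\prec v\quad\Longrightarrow\quad\mu_t\star u\prec\sigma^n_t\star v .
\end{equation}

Fix $z\in\R^d$ and $0=t_0\le t_1\le\dots\le t_m$. In the events below, $i$
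runs over $1,\dots,m$.

\begin{proposition}\label{compact}
If the $K_i$ are compact sets and the $B_i$ are closed centered balls with
$|K_i|<|B_i|$, then
\[
P^z\{X_{t_i}\in K_i\ \forall i\}\le P^0\{X^*_{t_i}\in B_i\ \forall i\}.
\]
\end{proposition}

\begin{proof}
Let $F_i$ be the closed $1/n$-neighborhood of $K_i$. As $n\to\infty$ its
measure decreases to $|K_i|$, so we may take $n$ so large that
$F_i^*\subset B_i$ for all $i$. Let $U_n$ be uniformly distributed on
$\{|x|<1/n\}$ and independent of the processes. Let $u_0$ and $v_0$ be the
densities of $z+U_n$ and $U_n$, so that $u_0\prec v_0$, and define
\[
u_i=\I_{F_i}\,(\mu_{t_i-t_{i-1}}\star u_{i-1}),\qquad
v_i=\I_{F_i^*}\,(\sigma^n_{t_i-t_{i-1}}\star v_{i-1}).
\]
By \eqref{step}, Proposition \ref{rules}(a) and induction, $u_m\prec v_m$.
Since increments are independent and stationary, $u_m$ is the density of
$U_n+X_{t_m}$ under $P^z$, restricted to the event that
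$U_n+X_{t_i}\in F_i$ for all $i$. The function $v_m$ has the same meaning for
$Y^n$ and the sets $F_i^*$ under $P^0$. Hence
\begin{align*}
P^z\{X_{t_i}\in K_i\ \forall i\}
&\le P^z\{U_n+X_{t_i}\in F_i\ \forall i\}=\int_{F_m}u_m\\
&\le\int_{F_m^*}v_m\le P^0\{U_n+Y^n_{t_i}\in B_i\ \forall i\}.
\end{align*}

The exponent of $Y^n$ is \eqref{LKstar} with $\phi_n^*$ in place of
$\phi^*$, and by \eqref{up} it increases to $\Psi^*$. So each increment of
$Y^n$ converges in law to the corresponding increment of $X^*$. The
increments are independent and $U_n\to0$, so $(U_n+Y^n_{t_i})_{i\le m}$
converges in law to $(X^*_{t_i})_{i\le m}$. As $B_1\times\dots\times B_m$ is
closed, the upper limit of the last probability is at most
$P^0\{X^*_{t_i}\in B_i\ \forall i\}$.
\end{proof}

Both theorems now reduce to the inequality
\begin{equation}\label{sets}
P^z\{X_{t_i}\in E_i\ \forall i\}\le P^0\{X^*_{t_i}\in E_i^*\ \forall i\}
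\end{equation}
for suitable Borel sets $E_i$, which we may assume to be nonempty. The law of
each $X_{t_i}$ is inner regular, so it is enough to prove \eqref{sets} with
arbitrary compact sets $K_i\subset E_i$ in place of the $E_i$ on the left.

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose the $E_i$ are open. Then $E_i\setminus K_i$ is open and nonempty, so
$|K_i|<|E_i|$. The balls $B_i$ of Proposition \ref{compact} can therefore be
chosen inside $E_i^*$, and \eqref{sets} follows. Take
$E_i=\{f_i>s_i\}\cap D_i$, for which $E_i^*\subset\{f_i>s_i\}^*\cap D_i^*$,
and integrate over $(s_1,\dots,s_m)\in(0,\infty)^m$ using \eqref{cake}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let the $E_i$ be any Borel sets. In Proposition \ref{compact}, let $B_i$
decrease to the closed centered ball of measure $|K_i|$, which is $\{0\}$ if
$|K_i|=0$. This ball lies in $E_i^*$ apart from a Lebesgue null set, and the
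law of $X^*_{t_i}$ does not charge null sets. So \eqref{sets} holds. Take
$E_i=\{f_i>s_i\}$ and integrate as before.
\end{proof}

\section{An application}

Take the processes to be right continuous with left limits, and let
$\tau^X_D=\inf\{t>0:X_t\notin D\}$. As in \cite[\S5]{BM}, the inequality
with which we began extends to L\'evy processes.

\begin{corollary}
If $D$ is open, $z\in D$ and $t>0$, then
\[
P^z\{\tau^X_D>t\}\le P^0\{\tau^{X^*}_{D^*}>t\}.
\]
\end{corollary}

\begin{proof}
Let $D_k\uparrow D$ be open sets that contain $z$ and have compact closure in
$D$. Then $|D_k|<|D|$, so the closure of $D_k^*$ lies in $D^*$. Apply
\eqref{sets} with every $E_i=D_k$, and let the finite set of times increase
to a dense subset of $[0,t]$ containing $t$. By right continuity,
\[
P^z\{\tau^X_{D_k}>t\}
\le P^0\{X^*_s\in\overline{D_k^*}\text{ for all }s\le t\}
\le P^0\{\tau^{X^*}_{D^*}>t\}.
\]
The times $\tau^X_{D_k}$ increase to a limit $\tau$ with
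$0<\tau\le\tau^X_D$. On $\{\tau<\infty\}$, quasi-left continuity
\cite[Proposition I.7]{Ber} gives
$X_\tau=\lim_kX_{\tau^X_{D_k}}\notin D$ almost surely. Hence
$\tau=\tau^X_D$ almost surely, and we may let $k\to\infty$.
\end{proof}

Further consequences of Theorems \ref{main1} and \ref{main2} are discussed in
\cite[\S5]{BM}. As observed in \cite{DSS}, the potential appearing there
should be rearranged increasingly.

\section{Appendix: Three facts on symmetrization}

The following facts are standard. We include their proofs so that Theorem
\ref{riesz} is the only result on rearrangements taken from elsewhere.

\begin{proposition}\label{facts}
\leavevmode
\begin{enumerate}
\item[(i)] If $u\ge0$ is integrable and $B$ is a centered ball with
$0<|B|<\infty$, there is a Borel set $F$ with $|F|=|B|$ and
$\int_Fu=\int_Bu^*$.
\item[(ii)] The convolution of two integrable symmetric decreasing functions
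is symmetric decreasing.
\item[(iii)] If $\phi(y)\,dy$ is a L\'evy measure, so is $\phi^*(y)\,dy$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $a=\inf\{s>0:|\{u>s\}|\le|B|\}$. Then
$|\{u>a\}|\le|B|\le|\{u\ge a\}|$, so there is a Borel set $F$ of measure
$|B|$ with $\{u>a\}\subset F\subset\{u\ge a\}$. For each $s>0$, both
$F\cap\{u>s\}$ and $B\cap\{u>s\}^*$ have measure $\min(|B|,|\{u>s\}|)$.
Integrate in $s$.

(ii) By the layer cake formula it suffices to consider the radial function
$x\mapsto|B\cap(x+B')|$, where $B$ and $B'$ are centered balls. Let $x=re_1$
with $r\ge0$. A line parallel to $e_1$ that meets both $B$ and $x+B'$ does so
in two intervals whose lengths do not depend on $r$ and whose midpoints are
$r$ apart. The length of their overlap is nonincreasing in $r$.

(iii) Let $h(y)=\min(1,|y|^2)$. If $|E|<\infty$, the sets $E^*\setminus E$
and $E\setminus E^*$ have equal measure, and no value of $h$ on the first
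exceeds a value of $h$ on the second. Thus $\int_{E^*}h\le\int_Eh$. Take
$E=\{\phi>s\}$, which has finite measure for $s>0$, and integrate in $s$ to
get $\int h\phi^*\le\int h\phi<\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALT} A. Alvino, G. Trombetti and P.-L. Lions,
\emph{Comparison results for elliptic and parabolic equations via Schwarz
symmetrization}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{7}
(1990), 37--65.

\bibitem{BLM} R. Ba\~nuelos, R. Lata{\l}a and P. J. M\'endez-Hern\'andez,
\emph{A Brascamp--Lieb--Luttinger-type inequality and applications to
symmetric stable processes}, Proc. Amer. Math. Soc. \textbf{129} (2001),
2997--3008.

\bibitem{BM} R. Ba\~nuelos and P. J. M\'endez-Hern\'andez,
\emph{Symmetrization of L\'evy processes and applications},
J. Funct. Anal. \textbf{258} (2010), 4026--4051; arXiv:0907.1598.

\bibitem{Ber} J. Bertoin, \emph{L\'evy Processes},
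Cambridge University Press, 1996.

\bibitem{BLL} H. J. Brascamp, E. H. Lieb and J. M. Luttinger,
\emph{A general rearrangement inequality for multiple integrals},
J. Funct. Anal. \textbf{17} (1974), 227--237.

\bibitem{CCM} X. Cabr\'e, G. Csat\'o and A. Mas,
\emph{Periodic solutions to integro-differential equations: variational
formulation, symmetry, and regularity}, arXiv:2404.06462.

\bibitem{DSS} A. Drewitz, P. Sousi and R. Sun,
\emph{Symmetric rearrangements around infinity with applications to L\'evy
processes}, Probab. Theory Related Fields \textbf{158} (2014), 637--664;
arXiv:1110.5592.

\bibitem{FPV} V. Ferone, G. Piscitelli and B. Volzone,
\emph{Symmetrization results for general nonlocal linear elliptic and
parabolic problems}, arXiv:2311.00632.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, second edition,
American Mathematical Society, 2001.

\bibitem{Sato} K. Sato, \emph{L\'evy Processes and Infinitely Divisible
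Distributions}, Cambridge University Press, 1999.

\bibitem{WM} L. Wang and M. Madiman,
\emph{Beyond the entropy power inequality, via rearrangements},
IEEE Trans. Inform. Theory \textbf{60} (2014), 5116--5137; arXiv:1307.6018.

\bibitem{Wat} T. Watanabe,
\emph{The isoperimetric inequality for isotropic unimodal L\'evy processes},
Z. Wahrsch. Verw. Gebiete \textbf{63} (1983), 487--499.

\end{thebibliography}

\end{document}
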